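\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\title[Nonconvex superlevel sets in flattened convex domains]{Every convex domain can be flattened so that stable solutions have nonconvex superlevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a positive superlinear $C^2$ function and let $K\subset\R^n$, $n\ge2$, be an arbitrary bounded convex domain. We prove that, once $K$ is sufficiently compressed along a diameter, the Dirichlet problem for $-\Delta u=\lambda f(u)$ has minimal, strictly stable solutions whose superlevel sets are nonconvex at all levels, except possibly those very close to zero or to the maximum. If $K$ is smooth and uniformly convex, any direction of compression will do. For $e^u$ and $(1+u)^p$ the loss of convexity persists up to and including the extremal solution. Thus Brezis' question on quasiconcavity, which Zhang answered in the negative with a specially designed planar domain, has a negative answer in every affine class of convex domains, and in particular on thin ellipses.
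\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $f\in C^2([0,\infty))$ be positive. For $\lambda>0$ we study solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
A solution is \emph{quasiconcave} if all the sets $\{u>t\}$ are convex, \emph{minimal} if it lies below every other solution, and \emph{strictly stable} if the first Dirichlet eigenvalue of $-\Delta-\lambda f'(u)$ is positive. Let $\lambda^*=\lambda^*(\Omega)$ be the supremum of the parameters for which \eqref{eq:P} is solvable. For $\lambda<\lambda^*$ there is a minimal solution $u_\lambda$, and it increases with $\lambda$. The pointwise limit $u_{\lambda^*}:=\sup_{\lambda<\lambda^*}u_\lambda$ is called the \emph{extremal solution}.

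Quasiconcavity in convex domains is classical for the torsion function \cite{ML,Ke} and for the first eigenfunction \cite{BL}. In a ball it holds for every $f$ by \cite{GNN}. Lions \cite{L} suggested that it might hold in general, and this was disproved by Hamel, Nadirashvili and Sire \cite{HNS}. Brezis \cite[Open Problem 3]{B} asked whether it holds for stable solutions when $f(u)=e^u$ or $f(u)=(1+u)^p$. In smooth uniformly convex planar domains, such solutions have a single critical point, which is nondegenerate, by a theorem of Cabr\'e and Chanillo \cite{CC}.

Zhang \cite[Theorem 1.1]{Z} recently gave a negative answer. For every positive, nondecreasing, convex $f\in C^3$ whose one-dimensional stable branch ends at a nondegenerate fold, he built a smooth uniformly convex planar domain whose minimal solution is strictly stable and has a nonconvex superlevel set. Counterexamples for mean curvature equations are in \cite{W,LLMQ}, and \cite{Z2} is a survey. For $n\ge8$, Wang, Wei, Wu and Yang \cite[Theorem 1.2]{WWWY} produce a quadratic nonlinearity and a uniformly convex domain for which a strictly stable solution has several maxima.

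In these works the domain is designed for the counterexample. This leaves open the following question.

\smallskip
{\it Is the answer to Brezis' question positive on ellipses? Is there any convex domain such that the answer is positive on all of its affine images?}
\smallskip

We show that there is no such domain, in any dimension. The result needs neither convexity nor monotonicity of $f$, and no nondegeneracy of the fold.

\subsection{The one-dimensional turning condition}

For $A>0$ let $U_A$ solve
$$
-U_A''=f(U_A),\qquad U_A(0)=A,\qquad U_A'(0)=0,
$$
and let $h(A)$ be its first positive zero. The function $h$ is $C^2$, and $h'(A)>0$ for small $A$; see Section~\ref{sec:fold}.

\begin{definition}
A positive $f\in C^2([0,\infty))$ is \emph{turning} if $h'$ vanishes somewhere. We then write $A_c$ for the first zero of $h'$, and $h_c:=h(A_c)$.
\end{definition}

Every nonlinearity allowed in \cite{Z} is turning. So is every positive $f\in C^2$ with $f(s)/s\to\infty$, by \eqref{eq:h-bound} below. Some condition is necessary, as $f\equiv1$ shows.

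\subsection{Main theorems}

Let $K\subset\R^n$ be a bounded convex domain. We call a unit vector $e$ a \emph{round direction} of $K$ if there are $P_\pm\in\partial K$, a unit vector $\nu$ and $R>0$ such that
\begin{equation}\label{eq:round}
P_+-P_-\text{ is a positive multiple of }e,\qquad K\subset B_R(P_+-R\nu)\cap B_R(P_-+R\nu).
\end{equation}
\emph{Every} $K$ has a round direction: take the end points of a diameter, $\nu=e$ and $R=\operatorname{diam}K$. If $\partial K$ is $C^2$ with positive principal curvatures, then all directions are round, because the end points of a longest chord parallel to $e$ have opposite normals.

Given a round direction, define the flattened domain
$$
K_\eps:=\{z-(1-\eps)(z\cdot e)e:\ z\in K\}.
$$
The same linear map sends the slab $\{\nu\cdot P_-<\nu\cdot z<\nu\cdot P_+\}$ to a slab $S_\eps\supset K_\eps$. We set
$$
\lambda_\eps:=\Bigl(\frac{2h_c}{\text{width of }S_\eps}\Bigr)^2 .
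$$
This is the parameter at which the one-dimensional branch in $S_\eps$ reaches the height $A_c$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $f$ be turning, let $K\subset\R^n$ be any bounded convex domain, and let $e$ be a round direction of $K$. There is $\delta_0>0$ such that, for every $\tau\in(0,\delta_0)$ and all sufficiently small $\eps>0$, the following holds. If
\begin{equation}\label{eq:window}
\lambda_\eps(1+\tau\eps^{4/3})\le\lambda<\lambda_\eps(1+\delta_0\eps^{4/3}),
\end{equation}
then \eqref{eq:P} has a minimal solution $u_\lambda$ in $K_\eps$, with $|\max u_\lambda-A_c|<\tau$, and
\begin{equation}\label{eq:conclusion}
\{u_\lambda>t\}\ \text{ is nonconvex for every } t\in[\tau,A_c-\tau].
\end{equation}
The solution is strictly stable for almost every $\lambda$ in \eqref{eq:window}, and for every such $\lambda$ if $f$ is convex.
\end{theorem}

A dilation makes $\lambda=1$, so the case of a disk already contains \cite[Theorem 1.1]{Z}. The two ends of the range of levels cannot be included in general. For smooth data in a uniformly convex planar domain, the lowest superlevel sets are convex by Hopf's lemma, and the highest ones by \cite{CC}.

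For convex $f$ the conclusion extends to the whole remaining part of the minimal branch.

\begin{theorem}\label{thm:extremal}
In the setting of Theorem~\ref{thm:main}, let $f$ be convex. Assume either that $n\le6$, or that
\begin{equation}\label{eq:growth}
f''>0\ \text{ on }[0,\infty),\qquad \liminf_{s\to\infty}\frac{sf'(s)}{f(s)}>1 .
\end{equation}
Then for every $\tau\in(0,\delta_0)$ and all sufficiently small $\eps$, \eqref{eq:conclusion} holds whenever
$$
\lambda_\eps(1+\tau\eps^{4/3})\le\lambda\le\lambda^*(K_\eps).
$$
\end{theorem}

\begin{corollary}\label{cor:ellipse}
Let $n\ge2$, and let $f(s)=e^s$ or $f(s)=(1+s)^p$ with $p>1$. For all small $\eps$, in the ellipsoid
$$
\{z\in\R^n:\ z_1^2+\dots+z_{n-1}^2+\eps^{-2}z_n^2<1\},
$$
the minimal solution fails to be quasiconcave for all $\lambda$ in a left neighborhood of $\lambda^*$. At $\lambda=\lambda^*$ there is exactly one weak solution, and it is not quasiconcave.
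\end{corollary}

The proofs use compactness and give no explicit bound on $\eps$. We make no claim for $\lambda\le\lambda_\eps$, or for directions that are not round, such as that of a side of a square.

\subsection{Mechanism of the proof}

After a similarity, $K_\eps$ becomes a long domain whose vertical section over $x\in\R^{n-1}$ has length close to $2h_c-d(\eps x)$. Here $d$ is convex and $d(X)\ge c|X|^2$. The equation becomes $-\Delta u=(1+\kappa)f(u)$, with $1+\kappa=\lambda/\lambda_\eps$.

Our starting point is the square-root response found by Zhang \cite{Z}: for $\kappa=0$, the height of a level set behaves like a constant minus a multiple of $\sqrt d$. He chooses $d$ so that $\sqrt d$ is not convex, and keeps all sections strictly shorter than $2h_c$, so that a uniform spectral gap is available. For a given domain $d$ cannot be chosen. For an ellipse $\sqrt d$ is a multiple of $|X|$ to leading order, and this is convex.

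The new observation is that the remaining case is always a borderline one. If the level set is convex on the scale of $X$, then $\sqrt d$ has a tangent cone $G$ at the origin. Raising the parameter above the fold formally replaces $G$ by $\sqrt{G^2-c\kappa}$, which is strictly concave along rays. Now the central sections no longer carry a one-dimensional solution near the fold. Horizontal diffusion nevertheless sustains a solution for $\kappa\le\delta_0\eps^{4/3}$, and near the center its deviation from the critical profile is governed by
\begin{equation}\label{eq:reduced}
-\alpha\Delta a=\beta(a^2-G^2)+\gamma,\qquad \alpha,\beta,\gamma>0,
\end{equation}
in a convex cone. A convex level set would make $a$ concave, and a Liouville-type lemma excludes this. Since convexity of the level set itself supplies the homogeneity of $G$, no regularity of $K$ is needed.

Reductions on thin domains are well established; see Dancer \cite{D}. Projection onto the first transverse mode leads to equations with a quadratic term also in \cite[Proposition 3.2]{WWWY} and \cite{YZ}, where the nonlinearity varies with the thickness. Our barrier, a first mode plus a corrector, is of the same type as the one in \cite{WWWY}. In Proposition~\ref{prop:upper} we combine the equation with the stability inequality, following an idea of Crandall and Rabinowitz \cite{CR}.

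\subsection*{Organization}

Section~\ref{sec:prelim} collects facts on convex domains and on the one-dimensional problem, and proves the Liouville lemma. In Section~\ref{sec:construction} we normalize the domains, construct and estimate the minimal solutions, and identify their limits on two scales. The main results are proved in Section~\ref{sec:nonconvexity}.

\section{Preliminaries}\label{sec:prelim}

From now on $f$ is turning, and is extended to a positive $C^2$ function on $\R$. Points of $\R^n$ are written $(x,y)\in\R^{n-1}\times\R$, and $I:=(-h_c,h_c)$. Solutions of Dirichlet problems are extended by zero. We write $s_\pm=\max\{\pm s,0\}$. Constants $c,C>0$ never depend on $\eps$ or $\kappa$.

We use the standard consequence of monotone iteration that, if \eqref{eq:P} has a bounded nonnegative classical supersolution, then it has a minimal solution, which lies below that supersolution.

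\subsection{Convex domains}

For $E\subset\R^n$, let $\ell_E(x)$ be the measure of $\{y:(x,y)\in E\}$.

\begin{lemma}\label{lem:slices}
Let $E_j\subset\R^n$ be bounded open convex sets, let $\mathcal O\subset\R^{n-1}$ be open and convex, and let $c_j>0$, $c_j'\in\R$. Suppose that for a.e.\ $x\in\mathcal O$ we have $\ell_{E_j}(x)>0$ for large $j$, and $c_j\ell_{E_j}(x)-c_j'\to g(x)\in\R$. Then $g$ agrees a.e.\ with a concave function.
\end{lemma}

\begin{proof}
The function $\ell_{E_j}$ is concave on the projection of $E_j$. Any compact subset of $\mathcal O$ lies in the convex hull of finitely many points at which the hypothesis holds, so it lies in this projection for large $j$. Concave functions that converge on a dense set converge locally uniformly to a concave function \cite[Theorem 10.8]{R}.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
Let $\Omega\subset\R^{n-1}\times I$ be a bounded convex domain. If $v\in C^2(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$ and $|\Delta v|<M$, then $|\nabla v|\le C(n,h_c)M$.
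\end{lemma}

\begin{proof}
Let $\rho\le h_c$ be the distance to $\partial\Omega$, and $g(s)=2h_cs-s^2/2$. Suppose that $v-Mg(\rho)$ has a positive maximum at $P$. Let $l$ be the distance to a supporting hyperplane at a boundary point nearest to $P$. Then $l\ge\rho$ with equality at $P$, so $v-Mg(l)$ has a local maximum at $P$. This is impossible, since its Laplacian is positive. The same applies to $-v$. Hence $|v|\le2h_cM\rho$, and the interior gradient estimate concludes the proof.
\end{proof}

\subsection{One-dimensional fold}\label{sec:fold}

The function $U_A$ is even and strictly concave, and its first zero is transversal. So $h\in C^2$. By concavity $U_A\ge A/2$ on $[0,h(A)/2]$, and integrating the equation twice gives
\begin{equation}\label{eq:h-bound}
h(A)^2\le\frac{8A}{\min_{[A/2,A]}f}.
\end{equation}
Thus $h(0^+)=0$. If $f$ is superlinear, then also $h(\infty)=0$, so $h'$ has a zero.

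The even function $\varphi_A:=\partial_AU_A$ solves the linearized equation, with $\varphi_A(0)=1$ and
$$
\varphi_A(h(A))=|U_A'(h(A))|\,h'(A).
$$
For small $A$ it is positive on the short interval $[-h(A),h(A)]$, so $h'(A)>0$. Since $\varphi_A$ has no double zero, it stays positive on that interval for all $A<A_c$. Put
$$
U:=U_{A_c},\qquad\varphi:=\varphi_{A_c},\qquad \mathcal L:=-\frac{d^2}{dy^2}-f'(U),\qquad q(z,\zeta):=\int_I\bigl(z'\zeta'-f'(U)z\zeta\bigr)dy,
$$
and $q(z):=q(z,z)$. Then $\mathcal L\varphi=0$, $\varphi>0$ in $I$, and $\varphi(\pm h_c)=0$. So $0$ is the first Dirichlet eigenvalue of $\mathcal L$, and the spectral gap gives
\begin{equation}\label{eq:gap}
\|z-a\varphi\|_{L^\infty(I)}^2\le Cq(z)\qquad\text{for }z\in H^1_0(I),
\end{equation}
where $a\varphi$ is the $L^2$ projection of $z$ onto $\R\varphi$. Define
\begin{gather*}
\mu:=-U'(h_c)>0,\qquad \sigma:=-\varphi'(h_c)>0,\\
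\alpha:=\int_I\varphi^2,\qquad\beta:=\frac12\int_If''(U)\varphi^3,\qquad\gamma:=\int_If(U)\varphi .
\end{gather*}
Integration by parts shows that
\begin{equation}\label{eq:green}
\int_I\varphi\,\mathcal L\psi=-\sigma\bigl(\psi(h_c)+\psi(-h_c)\bigr)\qquad\text{for }\psi\in C^2(\overline I).
\end{equation}
The choice $\psi=U$ gives
\begin{equation}\label{eq:orth}
\int_I\bigl(f(U)-f'(U)U\bigr)\varphi=0 .
\end{equation}

\begin{lemma}\label{lem:beta}
We have $\beta=-\sigma\mu\,h''(A_c)\ge0$. If $f$ is convex, then $\beta>0$ and $f(s)\ge c(1+s)$ for $s\ge0$.
\end{lemma}

\begin{proof}
The function $\psi=\partial_A^2U_A|_{A=A_c}$ solves $\mathcal L\psi=f''(U)\varphi^2$. Differentiating $U_A(h(A))=0$ twice gives $\psi(\pm h_c)=\mu h''(A_c)$, and \eqref{eq:green} yields the formula. The sign follows from $h'>0$ on $(0,A_c)$.

Let $f$ be convex. If $\beta=0$, then $f$ is affine on $[0,A_c]$, so $f(U)-f'(U)U\equiv f(0)>0$, against \eqref{eq:orth}. The same identity shows that $f'$ is positive somewhere, which gives the lower bound on $f$.
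\end{proof}

The next inequality replaces the coercivity that $q$ lacks at the fold.

\begin{lemma}\label{lem:cubic}
If $\beta>0$, there is $\theta>0$ such that every $z\in H_0^1(I)$ with $0\le z\le\theta$ satisfies
$$
\frac12q(z)+\frac12\int_If''(U)z^3\ge c\int_Iz^3 .
$$
\end{lemma}

\begin{proof}
Let $a$ be as in \eqref{eq:gap} and $r=\|z-a\varphi\|_\infty$. Then $a\ge0$ and $r\le C\theta$, so $q(z)\ge cr^3/\theta$. Moreover
$$
\frac12\int_If''(U)z^3\ge\beta a^3-C(a^2r+r^3)\ge\frac\beta2a^3-Cr^3 .
$$
For small $\theta$, the left-hand side of the claim is therefore at least $\frac\beta2a^3+r^3$.
\end{proof}

\subsection{The one-dimensional profile}

\begin{lemma}\label{lem:profile}
Let $u_j>0$ solve $-\Delta u_j=(1+\kappa_j)f(u_j)$ with zero boundary values in bounded convex domains $\Omega_j\subset\R^{n-1}\times I$. Assume that $\kappa_j\to0$ and $\sup(u_j-U(y))_+\to0$. Let $x_j$ be points such that, for every $L>0$, the end points of the vertical sections of $\Omega_j$ over $B_L(x_j)$ converge uniformly to constants $y_0\pm H$, with $H>0$. Then
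$$
u_j(x_j,\cdot)\to U_A(\cdot-y_0)\qquad\text{uniformly on }I,
$$
where $A\in(0,A_c]$ is defined by $h(A)=H$, and $U_A$ is set equal to zero outside $[-H,H]$.
\end{lemma}

\begin{proof}
Let $J=(y_0-H,y_0+H)$. By Lemma~\ref{lem:lipschitz}, subsequences of $u_j(x_j+\cdot,\cdot)$ converge locally uniformly. Any limit $v$ solves $-\Delta v=f(v)$ in $\R^{n-1}\times J$, vanishes elsewhere, and satisfies $0\le v\le U$.

Choose $M>0$ such that $f(s)+Ms$ increases on $[0,A_c]$. Consider the iteration
$$
-v_{k+1}''+Mv_{k+1}=f(v_k)+Mv_k\ \text{ in }J,\qquad v_{k+1}=0\ \text{ on }\partial J .
$$
By the maximum principle for bounded functions in a slab, the iterates starting from $0$ increase and stay below $v$, and those starting from $U$ decrease and stay above $v$. Both limits solve the Dirichlet problem on $J$ and have height at most $A_c$. Since $h$ is injective on $(0,A_c]$, both equal $U_A(\cdot-y_0)$, and so does $v$.
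\end{proof}

\subsection{The reduced equation}

\begin{lemma}\label{lem:liouville}
Let $\mathcal C\subset\R^{n-1}$ be a nonempty open convex cone, let $G\ge0$ be continuous and positively $1$-homogeneous on $\mathcal C$, and let $\alpha,\beta,\gamma>0$. Then \eqref{eq:reduced} has no concave distributional solution $a$ in $\mathcal C$ for which $\int_Ba_+^2$ is bounded over all unit balls $B\subset\mathcal C$.
\end{lemma}

\begin{proof}
Suppose that $a$ is such a solution. By concavity, $F:=\beta(a^2-G^2)+\gamma$ is continuous and nonnegative. We claim that, for each $\xi\in\mathcal C$,
\begin{equation}\label{eq:F-large}
F(r\xi)\ge\gamma\qquad\text{for all large }r .
\end{equation}
This is clear if $G(\xi)=0$, so let $G(\xi)>0$. For large $r$ we have $B_1(r\xi)\subset\mathcal C$, and $F\ge0$ gives $|a|\ge cr$ on this ball. The bound on $a_+$ forces $a$ to be negative there. Hence the convex function $\phi(r):=-a(r\xi)-rG(\xi)$ satisfies
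$$
\phi(r)\ge\sqrt{r^2G(\xi)^2-\gamma/\beta}-rG(\xi)\longrightarrow0\qquad\text{as }r\to\infty.
$$
If $\phi$ is negative at some point, it takes a larger value later, and then $\phi\to+\infty$ by convexity. In either case $\phi(r)\ge0$ for large $r$, which proves \eqref{eq:F-large}.

Now take $0\le\chi\in C_c^\infty(\mathcal C)$, $\chi\not\equiv0$, and put $J_r:=\int F(r\xi)\chi^4\,d\xi$. Since $|\Delta(\chi^4)|\le C\chi^2$, the equation gives
$$
J_r=-\frac{\alpha}{r^2}\int a(r\xi)\Delta(\chi^4)\,d\xi\le\frac C{r^2}\Bigl(\int a(r\xi)^2\chi^4\,d\xi\Bigr)^{1/2}\le\frac C{r^2}\bigl(J_r+r^2\bigr)^{1/2}.
$$
Thus $J_r\to0$. But \eqref{eq:F-large} and Fatou's lemma give $\liminf J_r\ge\gamma\int\chi^4>0$.
\end{proof}

\section{Construction of the counterexamples}\label{sec:construction}

\subsection{The flattened domains}

Up to a similarity, we may assume that $e=e_n$, that $P_\pm=(0,\pm h_c)$, and that the supporting hyperplanes orthogonal to $\nu$ are $z_n=\pm h_c+vz_1$ for some $v\in\R$. The sheared domain $K':=\{(X,y):(X,y+vX_1)\in K\}$ has the form
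$$
K'=\{(X,y):\ X\in\omega,\ -h_c+d_-(X)<y<h_c-d_+(X)\},
$$
where $\omega\subset\R^{n-1}$ is open and convex and the functions $d_\pm$ are convex. Let $d:=d_++d_-$. From \eqref{eq:round} and $P_\pm\in\overline{K'}$ we get
\begin{equation}\label{eq:d}
d_\pm(X)\ge\frac{|X|^2}{2R},\qquad rX\in\omega,\qquad d(rX)\le r\,d(X)\qquad(X\in\omega,\ 0<r\le1).
\end{equation}
The origin may lie on $\partial\omega$.

Put $m=(1+\eps^2v^2)^{1/2}$, and apply to $\eps^{-1}K_\eps$ the similarity
$$
(z_1,z',z_n)\longmapsto(z_1+\eps vz_n,\ mz',\ z_n-\eps vz_1).
$$
The image is
$$
\Omega_\eps=\bigl\{\bigl(\eps^{-1}(m^2X_1+\eps^2vy),\ \eps^{-1}mX',\ y\bigr):\ (X_1,X',y)\in K'\bigr\}\subset\R^{n-1}\times I,
$$
and \eqref{eq:P} in $K_\eps$ becomes
\begin{equation}\label{eq:Pk}
-\Delta u=(1+\kappa)f(u)\ \text{ in }\Omega_\eps,\qquad u=0\ \text{ on }\partial\Omega_\eps,\qquad 1+\kappa=\lambda/\lambda_\eps .
\end{equation}
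We now write $u_\kappa$ for the minimal solution, and $\kappa^*=\kappa^*(\eps)$ for the extremal parameter.

Corresponding points of $\Omega_\eps$ and $K'$ have the same $y$ and satisfy $\eps x=X+O(\eps^2)$. Therefore, for some $c_0>0$,
\begin{equation}\label{eq:paraboloid}
h_c-|y|\ge c_0\eps^2|x|^2-C\eps^4\qquad\text{in }\Omega_\eps .
\end{equation}
Also, whenever $B_{C\eps^2}(\eps x)\subset\omega$, the section of $\Omega_\eps$ over $x$ has end points
\begin{equation}\label{eq:ends}
\pm\bigl(h_c-d_\pm(\eps x+O(\eps^2))\bigr).
\end{equation}

\subsection{The minimal solution and strict stability}

For $\kappa=0$ the function $U(y)$ is a supersolution. So $u_0$ exists, and
\begin{equation}\label{eq:u0}
u_0\le U,\qquad u_0\le u_\kappa\quad\text{for }0\le\kappa<\kappa^* .
\end{equation}
We first show that the branch continues beyond $\kappa=0$.

\begin{proposition}\label{prop:existence}
There is $\delta_0>0$ such that, for small $\eps$, we have $\kappa^*\ge\delta_0\eps^{4/3}$ and
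$$
u_\kappa\le U+C\eps^{4/3}\qquad\text{for }0\le\kappa<\delta_0\eps^{4/3}.
$$
\end{proposition}

\begin{proof}
In this proof $\eta:=\eps^{2/3}$ and $\xi:=\eta^{1/2}x$. For $s>0$ put
$$
b(\xi):=-s\bigl(2-e^{-|\xi|^2}\bigr),\qquad\delta_0:=s^2,\qquad\Theta:=\alpha\Delta b+\beta b^2+2\gamma\delta_0 .
$$
We have $\Delta b\le-s/2$ for $|\xi|\le1/2$, and $\Delta b\le2s$ everywhere. With $c_1:=A_c/(2h_c)$, we can therefore fix $s$ so small that
\begin{equation}\label{eq:Theta}
\inf_{\xi}\Bigl(c_0c_1|\xi|^2-\frac{\Theta(\xi)}{2\sigma}\Bigr)>0 .
\end{equation}
Let $\Psi(\xi,\cdot)$ be the even solution of
$$
\mathcal L\Psi=(\Delta b)\,\varphi+\tfrac12f''(U)\,b^2\varphi^2+2\delta_0f(U),\qquad\Psi(\xi,0)=0 .
$$
The functions $\Psi$, $\Psi_y$ and $\Delta_\xi\Psi$ are bounded, and $\Psi(\xi,\pm h_c)=-\Theta(\xi)/(2\sigma)$ by \eqref{eq:green}. Define
$$
\overline u:=U(y)+\eta\,b(\xi)\varphi(y)+\eta^2\Psi(\xi,y).
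$$
Taylor's formula gives, uniformly in the slab,
$$
-\Delta\overline u=f(\overline u)+2\delta_0\eta^2f(U)+o(\eta^2)\ge(1+\delta_0\eta^2)f(\overline u)
$$
for small $\eta$. By concavity $U\ge2c_1(h_c-|y|)$. Hence, by \eqref{eq:paraboloid} and \eqref{eq:Theta},
$$
\overline u\ge c_1(h_c-|y|)-\eta^2\frac{\Theta}{2\sigma}\ge\eta^2\Bigl(c_0c_1|\xi|^2-\frac\Theta{2\sigma}-C\eta^4\Bigr)>0\qquad\text{in }\overline{\Omega_\eps}.
$$
So $\overline u$ is a positive supersolution for $\kappa\le\delta_0\eta^2$. Since $b<0$, we have $\overline u\le U+C\eta^2$.
\end{proof}

\begin{lemma}\label{lem:stable}
The solution $u_\kappa$ is strictly stable for a.e.\ $\kappa\in[0,\kappa^*)$. If $f$ is convex, it is strictly stable for all such $\kappa$, and it depends continuously on $\kappa$ in the uniform norm.
\end{lemma}

\begin{proof}
Let $\lambda_1$ and $\phi>0$ be the first eigenvalue and eigenfunction of $-\Delta-(1+\kappa)f'(u_\kappa)$.

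The monotone function $\kappa\mapsto\int u_\kappa$ is differentiable a.e. At such a point let $\kappa'\uparrow\kappa$ and $z=u_\kappa-u_{\kappa'}\ge0$. Then $\|z\|_{L^1}=O(\kappa-\kappa')$, and $z\to0$ uniformly by Lemma~\ref{lem:lipschitz}. Testing the difference of the two equations with $\phi$ gives
$$
\lambda_1\int z\phi=(\kappa-\kappa')\int f(u_\kappa)\phi+o(1)\int z\phi .
$$
The right-hand side is positive for $\kappa'$ near $\kappa$, so $\lambda_1>0$.

If $f$ is convex, take $\kappa'\in(\kappa,\kappa^*)$ and $z=u_{\kappa'}-u_\kappa\ge0$. Then
$$
-\Delta z-(1+\kappa)f'(u_\kappa)z\ge(\kappa'-\kappa)f(u_{\kappa'})>0,
$$
and again $\lambda_1>0$. The implicit function theorem gives a continuous local branch through $u_\kappa$, which lies above the minimal solutions. So every limit of $u_{\kappa'}$ as $\kappa'\to\kappa$ is a solution below $u_\kappa$, and equals $u_\kappa$.
\end{proof}

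\subsection{An estimate up to the extremal parameter}

For $0<\kappa<\kappa^*$ and $u=u_\kappa$, we set from now on
$$
\eta:=\sqrt\kappa,\qquad w:=u-U,\qquad N:=f(u)-f(U)-f'(U)w ,
$$
so that
\begin{equation}\label{eq:w}
-\Delta w-f'(U)w=N+\eta^2f(u)\qquad\text{in }\Omega_\eps .
\end{equation}
The upper bound that we need is
\begin{equation}\label{eq:H}
\int_{B\times I}\Bigl(\min\{w_+^3,w_+^2\}+|N|w_+\Bigr)\le C\eta^3|B|\quad\text{for all balls }B\subset\R^{n-1}\text{ of radius }\eta^{-1/2}.
\end{equation}
For $\tau\eps^{4/3}\le\kappa<\delta_0\eps^{4/3}$ this follows from Proposition~\ref{prop:existence}, with $C$ depending on $\tau$, because there $w_+\le C\eta^2/\tau$. The rest of this subsection is needed only for Theorem~\ref{thm:extremal}.

\begin{lemma}\label{lem:kappa}
If $f$ is convex, then $\kappa^*(\eps)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $\rho\in(0,1)$ and $L>0$. By \eqref{eq:d} and \eqref{eq:ends}, for small $\eps$ the domain $\Omega_\eps$ compactly contains a cylinder $B_L(x_0)\times\rho I$. Let $\psi>0$ be the first Dirichlet eigenfunction of $B_L(x_0)$, and put $\zeta=\psi(x)\varphi(y/\rho)$ and $V=U(y/\rho)$. Integrating by parts on the cylinder, any solution $u\ge0$ satisfies
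$$
(1+\kappa)\int f(u)\zeta\le\int u\,(-\Delta\zeta)=\int\bigl(\rho^{-2}f'(V)+C_nL^{-2}\bigr)u\zeta .
$$
Convexity gives $f'(V)u\le f(u)-(f(V)-f'(V)V)$. So $\int f'(V)u\zeta\le\int f(u)\zeta$ by \eqref{eq:orth}. Also $u\le Cf(u)$ by Lemma~\ref{lem:beta}. Hence $1+\kappa\le\rho^{-2}+CL^{-2}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Under the assumptions of Theorem~\ref{thm:extremal}, estimate \eqref{eq:H} holds for all small $\eps$ and all $\kappa\in(0,\kappa^*)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kappa}, $\eta$ is as small as we wish. Let $x_0$ be the center of $B$, let $\chi=e^{-\sqrt\eta|x-x_0|}$, and let $z=w_+\in H_0^1(\Omega_\eps)$. Note that $\int\chi^2dx\le C|B|$ and $\chi\ge e^{-1}$ on $B$. Testing \eqref{eq:w} with $z\chi^2$ gives
\begin{equation}\label{eq:Q}
Q:=\int\bigl(|\nabla(z\chi)|^2-f'(U)z^2\chi^2\bigr)=\int\bigl(N+\eta^2f(u)\bigr)z\chi^2+\eta\int z^2\chi^2 .
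\end{equation}
Stability gives $Q\ge\int\bigl((1+\eta^2)f'(u)-f'(U)\bigr)z^2\chi^2$. Put
$$
\widetilde N:=f'(u)w-f(u)+f(U)\ge0 .
$$
Subtracting the two relations, we obtain
\begin{equation}\label{eq:cacc}
\int\widetilde Nz\chi^2\le C\mathcal E,\qquad\mathcal E:=\int(\eta^2z+\eta z^2)\chi^2 .
\end{equation}
For $\delta\in(0,1)$ and $\eta\le\delta/2$, Young's inequality gives
\begin{equation}\label{eq:young}
\mathcal E\le\delta\int\min\{z^3,z^2\}\chi^2+C_\delta\,\eta^3|B| .
\end{equation}

\emph{Case 1: \eqref{eq:growth} holds.} On $\{w>0\}$ we have $\widetilde N\ge c(N+\min\{w^2,w\})$. Indeed, for bounded $u$ both $N$ and $\widetilde N$ are comparable to $w^2$. For large $u$ we have $\widetilde N\ge cf(u)$ and $N+w\le Cf(u)$. So \eqref{eq:H} follows from \eqref{eq:cacc} and \eqref{eq:young}.

\emph{Case 2: $n\le6$.} Suppose first that $\sup w\le\theta_0$, where $\theta_0\le\theta$ is a small constant. On $\{w>0\}$, both $N$ and $\widetilde N$ differ from $\frac12f''(U)z^2$ by at most $\rho z^2$, where $\rho\to0$ as $\theta_0\to0$. Let $S=\int z^3\chi^2$ and $T=\frac12\int f''(U)z^3\chi^2$. By \eqref{eq:cacc} and \eqref{eq:Q},
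$$
T\le\rho S+C\mathcal E,\qquad Q\le T+\rho S+C\mathcal E .
$$
Lemma~\ref{lem:cubic}, applied on each vertical line, gives $cS\le Q+T\le3\rho S+C\mathcal E$. Fix $\theta_0$ so that $3\rho\le c/2$. Then \eqref{eq:young} yields $S\le C\eta^3|B|$, and \eqref{eq:H} follows.

It remains to remove the assumption on $\sup w$. Under that assumption, $z$ is uniformly Lipschitz by Lemma~\ref{lem:lipschitz}. Choosing $x_0$ as the projection of a maximum point of $z$, we get
$$
(\sup z)^{n+3}\le CS\le C\eta^{(7-n)/2}.
$$
For small $\eps$ this implies $\sup w\le\theta_0/2$. Now $\sup w\le0$ at $\kappa=0$, and $\sup w$ is continuous in $\kappa$ by Lemma~\ref{lem:stable}. Hence $\sup w\le\theta_0$ on all of $[0,\kappa^*)$.
\end{proof}

\subsection{Approximation on two scales}\label{sec:limits}

Fix $\tau>0$. We consider sequences $\eps=\eps_j\to0$ and $\kappa=\kappa_j\ge\tau\eps_j^{4/3}$ of one of two types:
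\begin{enumerate}[(a)]
\item $\kappa_j<\delta_0\eps_j^{4/3}$;
\item $\kappa_j<\kappa^*(\eps_j)$, and the assumptions of Theorem~\ref{thm:extremal} hold.
\end{enumerate}
In both cases $\eta\to0$ and \eqref{eq:H} holds. We usually omit the index $j$, and we pass to subsequences freely. For $X\in\omega$, define $A(X)\in(0,A_c]$ by
$$
h(A(X))=h_c-\tfrac12d(X).
$$

\begin{lemma}\label{lem:outer}
Along a subsequence, for a.e.\ $X\in\omega$, the functions $u(X/\eps,\cdot)$ converge uniformly to a translate of $U_{A(X)}$, extended by zero.
\end{lemma}

\begin{proof}
In case (a), this follows for every $X$ from Lemma~\ref{lem:profile} and \eqref{eq:ends}. In case (b) the same argument applies to $u_0$, so it suffices to consider $z:=u-u_0$. We have $0\le z\le A_c+w_+$. By convexity of $f$ and \eqref{eq:u0},
$$
-\Delta z-f'(U)z\le N\mathbf 1_{\{w>0\}}+\eta^2f(u).
$$
Take $\chi\in C_c^\infty(\omega\setminus\{0\})$ and test with $z\chi(\eps x)^2$. By \eqref{eq:paraboloid}, over the support of $\chi(\eps\,\cdot)$ the function $z$ vanishes for $|y|\ge h_c-c$. There \eqref{eq:gap} implies $\|z\|_{L^\infty(I)}^2\le Cq(z)$. Hence
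$$
\int\|z(X/\eps,\cdot)\|_{L^\infty(I)}^2\chi^2\,dX\le C\eps^{n-1}\int_{\Omega_\eps}\Bigl(\bigl(N\mathbf 1_{\{w>0\}}+\eta^2f(u)\bigr)z+\eps^2z^2\Bigr).
$$
Let $\Phi$ be the integrand in \eqref{eq:H}. Since $f(u)\le C(1+w_+)+N\mathbf 1_{\{w>0\}}$, for each $\delta\in(0,1)$ the last integrand is at most $C(\delta^2+\eta^2+\eps^2+\Phi/\delta)$. As $\eta^{-1/2}\le\eps^{-1}$, covering by balls gives $\eps^{n-1}\int_{\Omega_\eps}\Phi\le C\eta^3$. So the right-hand side tends to zero.
\end{proof}

The second scale is $\xi=\eta^{1/2}x$. On this scale we put $W(\xi,y):=\eta^{-1}w(\eta^{-1/2}\xi,y)$.

\begin{proposition}\label{prop:inner}
Assume that $\beta>0$. Let $\mathcal C\subset\R^{n-1}$ be an open convex cone. Suppose that the section of $\Omega_\eps$ over $\eta^{-1/2}\xi$ has end points $\pm(h_c-\eta^2k^j_\pm(\xi))$, where $k_\pm^j\to k_\pm$ locally uniformly in $\mathcal C$. Then there is $a\in H^1_{\rm loc}(\mathcal C)$ such that, along a subsequence,
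$$
\|W(\xi,\cdot)-a(\xi)\varphi\|_{L^\infty(I)}\to0\qquad\text{for a.e. }\xi\in\mathcal C .
$$
Moreover $\int_Ba_+^2\le C$ for all unit balls $B\subset\mathcal C$, and
\begin{equation}\label{eq:inner}
-\alpha\Delta a=\beta a^2+\gamma-\sigma\mu\,(k_++k_-)\qquad\text{in }\mathcal C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the rescaled equation.} Let $D_j$ be the domain in the variables $(\xi,y)$. By \eqref{eq:w},
$$
-\Delta_\xi W+\eta^{-1}\mathcal LW=\mathcal R:=\eta^{-2}N+f(u)\qquad\text{in }D_j .
$$
On $\{W>0\}$ we have $|\mathcal R|\le C(1+\eta W)+2\eta^{-2}|N|$. So \eqref{eq:H} gives, for every unit ball $B$,
\begin{equation}\label{eq:Hr}
\int_{B\times I}W_+^2+\int_{(B\times I)\cap\{W>1\}}|\mathcal R|\,W\le C .
\end{equation}
All further estimates are locally uniform in $\xi\in\mathcal C$. By \eqref{eq:u0} and Lemma~\ref{lem:profile} with $H=h_c$, we have $w_-\le U-u_0\to0$. Hence, for each fixed $M$,
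\begin{equation}\label{eq:R}
\mathcal R=\tfrac12f''(U)W^2+f(U)+o(1)(1+W^2)\qquad\text{on }\{W\le M\}.
\end{equation}

To remove the boundary values, let $b(\xi,y)$ be affine in $y$ and equal to $\eta^{-2}U$ at both ends of the section over $\xi$. The functions $k^j_\pm$ are convex and locally bounded, hence locally uniformly Lipschitz. So $b$ and $\nabla_\xi b$ are bounded, and $b\ge0$ in $D_j$. Moreover $b$ converges to the function $b_\infty$ that is affine in $y$ and equals $\mu k_\pm$ at $\pm h_c$.

Put $Z:=W+\eta b$ in $D_j$, and $Z:=0$ elsewhere. Then $Z$ is locally Lipschitz, $Z(\xi,\cdot)\in H_0^1(I)$, and $|Z-W|\le C\eta$ for all $y\in I$. Since $b_{yy}=0$,
\begin{equation}\label{eq:weak}
\iint\nabla_\xi Z\cdot\nabla_\xi\zeta+\frac1\eta\int q(Z,\zeta)\,d\xi=\iint\bigl(\mathcal R-f'(U)b\bigr)\zeta+\eta\iint\nabla_\xi b\cdot\nabla_\xi\zeta
\end{equation}
for every Lipschitz $\zeta$ that vanishes outside $D_j$ and is supported over a compact subset of $\mathcal C$.

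\emph{Step 2: compactness.} Take $\zeta=Z\chi^6$, with $\chi\in C_c^\infty(\mathcal C)$ and $0\le\chi\le1$. By \eqref{eq:Hr} and \eqref{eq:R}, the set $\{W>0\}$ contributes $O(1)$ to $\iint\mathcal RZ\chi^6$, and $Z_-=0$ on this set. On $\{W\le0\}$ we use \eqref{eq:R} and $Z\le C\eta$. After Young's inequality we find
\begin{multline*}
\frac12\iint|\nabla_\xi Z|^2\chi^6+\frac1\eta\int q(Z)\chi^6\,d\xi+\frac12\iint f''(U)Z_-^3\chi^6\\
\le o(1)\iint Z_-^3\chi^6+C\iint Z_-^2\chi^4+C .
\end{multline*}
We have $q(Z)\ge q(Z_-)$ and $\eta Z_-\le w_-\to0$. So Lemma~\ref{lem:cubic}, applied to $\eta Z_-$, gives
$$
\frac1{2\eta}q(Z)+\frac12\int_If''(U)Z_-^3\ge c\int_IZ_-^3 .
$$
The cubic term now absorbs the two integrals on the right, and
$$
\iint\bigl(|\nabla_\xi Z|^2+Z^2\bigr)\chi^6+\frac1\eta\int q(Z)\chi^6\,d\xi\le C .
$$
Let $a_j(\xi)\varphi$ be the projection of $Z(\xi,\cdot)$. Then $a_j$ is bounded in $H^1_{\rm loc}(\mathcal C)$, and a subsequence converges to some $a$ in $L^2_{\rm loc}$. By \eqref{eq:gap}, $\|W-a\varphi\|_{L^\infty(I)}\to0$ in $L^2_{\rm loc}(\mathcal C)$, and a.e.\ along a subsequence. Also $\nabla_\xi Z\rightharpoonup\varphi\nabla a$ in $L^2_{\rm loc}$. The bound on $a_+$ follows from \eqref{eq:Hr}.

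\emph{Step 3: the limit equation.} By \eqref{eq:Hr}, the integral of $|\mathcal R|$ over $\{W>M\}$ is locally at most $C/M$. Together with \eqref{eq:R} and the $L^2$ convergence of $W$, this gives
$$
\mathcal R\to\tfrac12f''(U)a^2\varphi^2+f(U)\qquad\text{in }L^1_{\rm loc}(\mathcal C\times\overline I).
$$
Let $\hat b$ be affine in $y$ and equal to $\varphi$ at both ends of each section. Then $\hat b$ and $\nabla_\xi\hat b$ are $O(\eta^2)$. For $\chi\in C_c^\infty(\mathcal C)$, insert $\zeta=\chi\,(\varphi-\hat b)\mathbf 1_{D_j}$ into \eqref{eq:weak}. Since $q(Z,\varphi)=0$ and $\int_IZ_y\hat b_y\,dy=0$,
$$
q(Z,\zeta)=\chi\int_If'(U)Z\hat b\,dy=O(\eta^2)\|Z(\xi,\cdot)\|_{L^1(I)} .
$$
Thus the term with $\eta^{-1}$ vanishes in the limit, and
$$
\alpha\int\nabla a\cdot\nabla\chi=\int\Bigl(\beta a^2+\gamma-\int_If'(U)\,b_\infty\varphi\,dy\Bigr)\chi .
$$
By \eqref{eq:green} with $\psi=b_\infty$, the inner integral equals $\sigma\mu(k_++k_-)$. This is \eqref{eq:inner}.
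\end{proof}

\subsection{Nonconvexity of the levels}\label{sec:nonconvexity}

The next statement allows a small error in measure, so that it will also cover extremal solutions.

\begin{proposition}\label{prop:nonconvex}
Consider a sequence as in Section~\ref{sec:limits}, and levels $t_j\to t\in(0,A_c)$. There are no bounded open convex sets $E_j$ with
$$
|E_j\,\triangle\,\{u>t_j\}|=o(\eta).
$$
\end{proposition}

\begin{proof}
Suppose that such sets exist, and let $\ell_j:=\ell_{\{u>t_j\}}$. Then $\eta^{-1}(\ell_{E_j}-\ell_j)\to0$ in $L^1(dx)$, and a fortiori in $L^1(dX)$ and in $L^1(d\xi)$. Along a subsequence this convergence holds for a.e.\ $X=\eps x$ and for a.e.\ $\xi=\eta^{1/2}x$.

For $A>t$, define $Y(A)\in(0,h(A))$ by $U_A(Y(A))=t$. As in \cite{Z}, implicit differentiation gives
$$
Y'(A_c)=\frac{\varphi(Y(A_c))}{|U'(Y(A_c))|}>0 .
$$

\emph{Step 1: the function $\sqrt d$ has a tangent cone.} The set
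$$
\omega_t:=\{X\in\omega:A(X)>t\}=\{X\in\omega:d(X)<2(h_c-h(t))\}
$$
is open and convex. By Lemma~\ref{lem:outer}, $\ell_j(X/\eps)\to2Y(A(X))>0$ for a.e.\ $X\in\omega_t$. So by Lemma~\ref{lem:slices}, the continuous function
$$
\Gamma(X):=\frac{Y(A_c)-Y(A(X))}{Y'(A_c)}
$$
is convex on $\omega_t$. As $d(X)\to0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Gamma=(1+o(1))(A_c-A(X)),\qquad d=\bigl(|h''(A_c)|+o(1)\bigr)\Gamma^2 .
\end{equation}

Let $\mathcal C:=\bigcup_{r>0}r\omega$, and let $\xi\in\mathcal C$. By \eqref{eq:d}, $r\xi\in\omega_t$ for small $r$, and $0\le\Gamma(r\xi)\to0$ as $r\downarrow0$. By convexity, $\Gamma(r\xi)/r$ decreases to a limit $g(\xi)\ge0$ as $r\downarrow0$. The function $g$ is convex and positively $1$-homogeneous on $\mathcal C$, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:cone}
r^{-2}d(r\xi)\to|h''(A_c)|\,g(\xi)^2\qquad\text{as }r\downarrow0 .
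\end{equation}
Since $d(X)\ge|X|^2/R$, this forces $h''(A_c)\neq0$. So at a degenerate fold we already have a contradiction, and by Lemma~\ref{lem:beta} we may assume that $\beta>0$.

\emph{Step 2: the reduced equation.} Put $r:=\eps\eta^{-1/2}$, so that $X=r\xi$. Since $\eta^2\ge\tau\eps^{4/3}$, we have $\eps\le r\le\tau^{-3/4}\eta$. Along a subsequence, $r/\eta\to s\in[0,\infty)$.

The nonnegative convex functions $r^{-2}d_\pm(r\,\cdot)$ are pointwise bounded by \eqref{eq:cone}. So along a subsequence they converge locally uniformly in $\mathcal C$ \cite[Theorem 10.9]{R}. By \eqref{eq:ends} and $\eps^2/r\to0$, the hypothesis of Proposition~\ref{prop:inner} holds, with $k_++k_-=s^2|h''(A_c)|g^2$. By Lemma~\ref{lem:beta}, the limit $a$ solves \eqref{eq:reduced} in $\mathcal C$ with $G=sg$.

\emph{Step 3: concavity of $a$.} Let $Y_j\in(0,h_c)$ satisfy $U(Y_j)=t_j$. For a.e.\ $\xi\in\mathcal C$,
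$$
u(\eta^{-1/2}\xi,y)=U(y)+\eta\,a(\xi)\varphi(y)+o(\eta)\qquad\text{uniformly in }y\in I .
$$
Since $U$ crosses the level $t$ transversally,
$$
\ell_j(\eta^{-1/2}\xi)=2Y_j+2\eta\,Y'(A_c)\,a(\xi)+o(\eta).
$$
By Lemma~\ref{lem:slices}, $a$ agrees a.e.\ with a concave function. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta_0$ from Proposition~\ref{prop:existence}. That proposition gives existence, and $\max u_\kappa\le A_c+C\eps^{4/3}$. Next, apply Lemma~\ref{lem:profile} to $u_0$ at $X/\eps$, where $X\in\omega$ is chosen with $d(X)$ small. Together with \eqref{eq:u0}, this gives $\max u_\kappa>A_c-\tau$ for small $\eps$. The stability statements are in Lemma~\ref{lem:stable}.

If \eqref{eq:conclusion} failed for arbitrarily small $\eps$, there would be a sequence of type (a) and levels $t_j\to t\in[\tau,A_c-\tau]$ for which $E_j:=\{u>t_j\}$ is convex. Proposition~\ref{prop:nonconvex} excludes this.
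\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
For $\kappa<\kappa^*$ we argue in the same way, with a sequence of type (b). Suppose next that $E_j:=\{u_{\kappa^*}>t_j\}$ is convex along a sequence $\eps_j\to0$, with $t_j\to t\in[\tau,A_c-\tau]$. The set $E_j$ is the increasing union of the open sets $\{u_\kappa>t_j\}$, $\kappa<\kappa^*$. Since $\kappa^*\ge\delta_0\eps_j^{4/3}$, we can choose $\kappa_j\in[\tau\eps_j^{4/3},\kappa^*)$ with
$$
|E_j\setminus\{u_{\kappa_j}>t_j\}|\le\eps_j=o(\sqrt{\kappa_j}).
$$
This again contradicts Proposition~\ref{prop:nonconvex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ellipse}]
Both nonlinearities are superlinear and satisfy \eqref{eq:growth}. Apply Theorem~\ref{thm:extremal} to the unit ball with $e=e_n$ and $\tau<\min\{\delta_0,A_c/2\}$. The range of parameters has nonempty interior by Proposition~\ref{prop:existence}. Finally, for these nonlinearities in a smooth bounded domain, the extremal solution is the only weak solution at $\lambda=\lambda^*$, by Martel's theorem \cite{M}.
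\end{proof}

\end{document}
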